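# The exact exponent of growth and deactivation: Power laws and distances in the Klemm–Eguíluz model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Klemm–Eguíluz model of citation networks, each new vertex links to $m$ active vertices and becomes active itself. One active vertex is then deactivated, with probability inversely proportional to $a$ plus its in-degree. A mean-field argument predicts the degree exponent $2+a/m$. This value is known to be inexact, and the true exponent has been computed only for the smallest values of $m$.

We prove that it equals $2+(a-1)/m$ for every $m$ and every $a>1$, and that the degree distribution degenerates for $a\le1$. We also solve the small-world version of the model, in which a fraction $\mu$ of the links is rewired by preferential attachment. For the standard choice $a=m$, its exponent is $\min\{2-\frac1m+\frac1{1-\mu},\,1+\frac2\mu\}$. Typical distances have order $n$ for $\mu=0$, order $\log\log n$ for $0<\mu<1/(m+1)$, and order $\log n$ for $1/(m+1)<\mu<1$.

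## 1. Introduction

Preferential attachment explains power-law degrees through a growth rule that favors vertices of high degree [1, 3]. It misses two features of citation networks: old papers stop being cited, and the references of a paper tend to cite each other.

Klemm and Eguíluz [10] obtained both features by giving the network a finite memory. Only $m$ vertices can be cited at any time. One vertex is forgotten in each step, and highly cited vertices are less likely to be forgotten. In a second paper [11], they rewired a fraction $\mu$ of the links in order to shorten distances. These graphs became standard examples of clustered scale-free networks, used for instance to study epidemics [8] and attack tolerance [4].

### 1.1. The exponent problem

The deactivation probabilities involve a random normalization that couples all active vertices. Klemm and Eguíluz replaced it by a constant and obtained the exponent $2+a/m$, which is $3$ for $a=m$. Their simulations with $a=m=10$ gave a cumulative exponent of $1.9$ rather than $2$.

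Vázquez, Boguñá, Moreno, Pastor-Satorras and Vespignani [16] showed that the exponent depends on $m$ and on the order of the steps. They solved the cases in which only two vertices compete for deactivation, and determined the exponent numerically for larger $m$. Later extensions such as [15] again use the mean-field approximation. For $\mu>0$, the simulations in [11] indicate a power law and logarithmic distances. We know of no exact exponent for general $m$, and of no rigorous result for $\mu>0$.

### 1.2. Our main contribution

**The exact exponent.** We determine the exponent for all $m$. For $a=m$ and $\mu=0$ it is $3-1/m$. The cumulative exponent at $m=10$ is therefore exactly the value $1.9$ measured in [10].

**Rewiring changes the exponent.** Both ends of the interpolation in [11] were thought to have exponent $3$. We show that the exponent first rises and then falls as $\mu$ increases. For large $m$ its maximum is close to $3+\sqrt2$.

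**An ultra-small world at weak rewiring.** Distances are not logarithmic for all $\mu>0$. They are doubly logarithmic below $\mu=1/(m+1)$, so further rewiring makes them longer.

**Method.** A vertex that stays active occupies one of the $m$ places. The other vertices then evolve as the same model with $m-1$ places, and they provide the random clock by which it ages. We do not know the stationary law of this smaller model, but a conservation law gives the mean speed of its clock exactly.

## 2. Our model and main results

### 2.1. The model

Fix an integer $m\ge1$, $a>0$ and $\mu\in[0,1)$, and put $q=1-\mu$. The *weight* of a vertex is $a$ plus its in-degree.

We start at time $n_0=2m+1$ from the complete graph on $n_0$ vertices, oriented so that each vertex sends $m$ edges, with $m$ vertices declared active. With this choice, $G_n$ has exactly $mn$ edges. Step $t>n_0$ has two stages.

1. Vertex $t$ sends $m$ edges, one assigned to each active vertex. Independently, each edge is *direct* with probability $q$, and then ends at its assigned vertex. Otherwise it is *rewired*, and ends at $v<t$ with probability $\deg_{t-1}(v)/(2m(t-1))$.
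2. Vertex $t$ becomes active. One of the $m+1$ active vertices is deactivated, with probability inversely proportional to its weight.

Multiple edges are allowed, and $\deg$ denotes total degree. The model of [10] has $\mu=0$, and that of [11] has $a=m$. Let $P_k(n)$ be the proportion of vertices of degree $k$ in $G_n$, and set
$$\theta=1+\frac{a-q}{mq}.$$

### 2.2. Results without rewiring

**Theorem 2.1 (Exact exponent).** *Let $\mu=0$.*

1. *If $a>1$, then $P_k(n)\to p_k$ a.s., where $(p_k)$ is a probability distribution with $p_k\sim Ck^{-\tau}$ for some $C>0$, and*
$$\tau=2+\frac{a-1}{m}.$$
2. *If $a\le1$, then $P_m(n)\to1$ in probability. Thus all but $o(n)$ vertices are never cited.*

**Remark 2.2 (The other order of the steps).** In model A of [16], deactivation takes place before the new vertex is activated. For $m\ge2$, the weights then evolve as in our model with parameters $(m-1,a+1)$. The exponent is therefore $2+a/(m-1)$, for every $a>0$.

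### 2.3. Results with rewiring

**Theorem 2.3 (Limiting degree distribution).** *Let $0<\mu<1$, $a>q$ and $\beta=2/\mu$. There is an integer random variable $J\ge m$, with $\mathbb P(J>k)\sim c_0k^{-\theta}$ and $c_0>0$, such that a.s.*
$$P_k(n)\to p_k=\frac{\beta\,\Gamma(k)}{\Gamma(k+\beta+1)}\,\mathbb E\Big[\frac{\Gamma(J+\beta)}{\Gamma(J)};\,J\le k\Big].\tag{2.1}$$
*Put $\tau=1+\min\{\theta,\beta\}$. For some $C>0$, we have $p_k\sim Ck^{-\tau}$ if $\theta\ne\beta$, and $p_k\sim Ck^{-\tau}\log k$ if $\theta=\beta$.*

Here $J$ is the degree at deactivation. Formula (2.1) is the law of a Yule process started from $J$ and observed at an independent exponential time of rate $\beta$. Representations of this kind are familiar for preferential attachment trees [14], and a similar competition between two exponents occurs in [5].

Let $d_n$ be the undirected graph distance between two independent uniform vertices of $G_n$. We write $d_n\asymp b_n$ when both $d_n/b_n$ and $b_n/d_n$ are asymptotically tight.

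**Theorem 2.4 (Typical distances).** *Let $m\ge2$ and $a>q$.*

1. *If $\mu=0$, then $d_n\asymp n$.*
2. *If $\mu>0$ and $\theta<2$, then $d_n\asymp\log\log n$.*
3. *If $\mu>0$ and $\theta>2$, then $d_n\asymp\log n$.*

Since $\beta>2$, the last two cases are $\tau<3$ and $\tau>3$. For $a=m$ they are separated by $\mu=1/(m+1)$. The distance simulations in [11] use $m=10$ and $\mu=0.1$, which lies just on the logarithmic side.

### 2.4. Conclusion and open problems

**Beyond the order of magnitude.** We do not identify the leading constants in Theorem 2.4, and we do not treat distances at $\theta=2$. For $\tau<3$, the results of [6, 7] suggest that $d_n/\log\log n\to4/|\log(\tau-2)|$.

**Structure of the paper.** Section 3 analyzes the active weights as a Markov chain. Section 4 transfers this analysis to the graph and proves the degree results. Section 5 proves Theorem 2.4. Except in Section 3.4, we assume $a>q$. The constants $c,C>0$ may change from line to line.

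## 3. General theory of the active weights

### 3.1. Two identities

For $r\ge0$, the *$r$-chain* is a Markov chain on lists of $r$ weights in $\{a,a+1,\dots\}$, ordered by age. In one step, each weight increases by one with probability $q$, independently, and a new weight $a$ is appended. One of the resulting weights $z_0,\dots,z_r$ is then removed, $z_i$ with probability $H/z_i$, where
$$H=\Big(\sum_{j=0}^r1/z_j\Big)^{-1}\in\Big[\frac a{r+1},\,a\Big].$$
For $\mu=0$, the active weights of $G_n$ form the $m$-chain.

Let $H_t$ be the value of $H$ in step $t$, and $A_t$ the total weight after that step. A step adds weight $a+rq$ on average, and the removed weight has conditional mean $(r+1)H_t$. Hence, from any initial state $x$,
$$\mathbb E_x\sum_{t=1}^n(H_t-\eta_r)=\frac{A_0-\mathbb E_xA_n}{r+1},\qquad \eta_r=\frac{a+rq}{r+1}.\tag{3.1}$$
This is an exact counterpart of the self-consistency condition in [10].

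Now let $r\ge1$ and tag one weight. Let $y_t$ be its value in step $t$, and $L$ the step at which it is removed. Given that it is not removed in a step, the removal among the others follows the rule of the $(r-1)$-chain. Therefore, for $F\ge0$ depending on the first $n$ steps,
$$\mathbb E[F;\,L>n]=\tilde{\mathbb E}\Big[F\prod_{t=1}^n\frac{y_t}{y_t+\tilde H_t}\Big].\tag{3.2}$$
Under $\tilde{\mathbb E}$, the process $(y_t)$ has i.i.d. Bernoulli$(q)$ increments, and $(\tilde H_t)$ comes from an independent $(r-1)$-chain.

Put $\theta_r=\eta_{r-1}/q=1+(a-q)/(rq)$. Then $\theta_r>1$ and $\theta_m=\theta$.

### 3.2. Induction on the number of active vertices

**Proposition 3.1 (Drift and ergodicity).** *The $r$-chain has the following properties.*

1. *For $r\ge1$ and $1\le\sigma<\theta_r$, there are $T,y_*,c>0$ such that, whatever the other weights,*
$$\mathbb E[y_T^\sigma;\,L>T]\le y_0^\sigma-cy_0^{\sigma-1}\qquad\text{for }y_0\ge y_*.$$
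2. *There are $C$ and $\delta\in(0,1)$ such that $\mathbb E_x\sum_{t\le n}(H_t-\eta_r)\ge-Cn^{1-\delta}$ for all $x$ and $n$.*
3. *From every state, the chain converges in total variation to a unique stationary law. The stationary mean of $H$ is $\eta_r$.*

*Proof.* For $r=0$ we have $H_t=a=\eta_0$. Let $r\ge1$ and assume part 2 for $r-1$. For fixed $T$, (3.2) gives, uniformly in the other weights,
$$y_0^{-\sigma}\,\mathbb E[y_T^\sigma;\,L>T]=1+\frac1{y_0}\Big(\sigma qT-\tilde{\mathbb E}\sum_{t\le T}\tilde H_t\Big)+O(y_0^{-2}).$$
The bracket is at most $-(\theta_r-\sigma)qT+CT^{1-\delta}$, which is negative for large $T$. This proves part 1.

Iterate part 1 over blocks of $T$ steps. A block that starts below $y_*$ adds at most a constant to the expectation. The expected number of such blocks is bounded, because the weight increases with probability $q$ in each step.

Taking $\sigma=1$, we get $\mathbb E[y_n;L>n]\le y_0+C$. Taking $1<\sigma<\theta_r\wedge2$ and $y_0=a$, we get $\mathbb E[y_n^\sigma;L>n]\le C$. Since $y_n\ge qn/2$ outside an event of exponentially small probability, the latter bound gives
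$$\mathbb E[y_n;\,L>n]\le C(n+1)^{1-\sigma}\qquad\text{for }y_0=a.$$
Summing over the initial weights and all newcomers yields $\mathbb E_xA_n\le A_0+Cn^{2-\sigma}$. Part 2 follows from (3.1).

For part 3, let $V=\sum_ix_i^\sigma$ with $1<\sigma<\theta_r$. By part 1, the $T$-step drift of $V$ is at most $-1$ outside a finite set. By Foster's criterion [12], the chain reaches this set in finite mean time from every state. The state $(a+r-1,\dots,a+1,a)$ can be reached from any state in exactly $n$ steps, for every $n\ge r$. So there is a single recurrent class, which is positive recurrent and aperiodic. The mean of $H$ follows from (3.1) and part 2. ∎

### 3.3. The tail of the lifetime

In the stationary $m$-chain, let $a+K$ be the final value of the weight appended in a given step. By stationarity, the weight removed in a given step has the same law.

**Proposition 3.2 (Sharp tail).** *Tag a weight $y_0=a$ in the $m$-chain, and let $x$ be the list of the other weights. Then $n^\theta\mathbb P_x(L>n)$ is bounded uniformly in $x$ and $n$, and has a positive limit for each $x$.*

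*Moreover, $\mathbb P(K>k)\sim c_0k^{-\theta}$ with $c_0>0$. If $q=1$, then $\mathbb P(K=k)\sim c_0\theta k^{-\theta-1}$.*

*Proof.* Put $\eta=\eta_{m-1}=q\theta$. By (3.2), $n^\theta\mathbb P_x(L>n)=\tilde{\mathbb E}\,\Xi_n$, where
$$\log\Xi_n=W_n+\sum_{t\le n}\rho_t+\theta\Big(\log n-\sum_{t\le n}\frac1t\Big),$$
$$W_n=\sum_{t\le n}\frac{\eta-\tilde H_t}{qt},\qquad \rho_t=\frac{\tilde H_t}{qt}-\log\Big(1+\frac{\tilde H_t}{y_t}\Big).$$
We show that $\Xi_n$ has a positive finite a.s. limit, and that $\tilde{\mathbb E}\,\Xi_n^2$ is bounded uniformly in $x$ and $n$.

Since $y_t=qt+O(t^{2/3})$ a.s., the series $\sum\rho_t$ converges. Convexity of $y\mapsto\log(1+\tilde H_t/y)$ gives
$$\rho_t\le Ct^{-2}\big(1+(y_t-qt)_+\big).$$
The variables $(y_t-qt)_+/\sqrt t$ are uniformly sub-Gaussian. By Jensen's inequality with weights proportional to $t^{-3/2}$, the sum $\sum_tt^{-2}(y_t-qt)_+$ has all exponential moments. It is also independent of $(W_n)$.

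Next let $\xi_j=W_{j^2}-W_{(j-1)^2}$. Then $|\xi_j|\le C/j$, and the same bound holds for partial sums within the block. Replacing $1/t$ by $1/j^2$ in $\xi_j$ costs $O(j^{-2})$. Hence Proposition 3.1(2) gives
$$\tilde{\mathbb E}[\xi_j\mid\text{past}]\le Cj^{-1-\delta},\qquad \tilde{\mathbb E}[e^{2\xi_j}\mid\text{past}]\le1+Cj^{-1-\delta}.$$
Thus $\tilde{\mathbb E}e^{2W_n}\le C$, and so $\tilde{\mathbb E}\,\Xi_n^2\le C$.

By (3.1) and summation by parts, $\tilde{\mathbb E}W_n$ is bounded below for each $x$. The conditional means of the $\xi_j$ are therefore a.s. absolutely summable. The remaining martingale is bounded in $L^2$, so $W_n$ converges a.s. to a finite limit. It follows that $\Xi_n\to\Xi_\infty>0$ in $L^1$, which proves the first assertion.

A newcomer in the stationary chain survives its own step with positive probability. By dominated convergence, its lifetime has tail asymptotic to $cn^{-\theta}$. For each $\varepsilon>0$, Hoeffding's inequality places $\mathbb P(K>k)$ between the lifetime tails at $(1\pm\varepsilon)k/q$, up to exponentially small errors. This gives the tail of $K$.

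If $q=1$, then $K$ equals the lifetime, and
$$n^{\theta+1}\mathbb P_x(L=n+1)=\tilde{\mathbb E}[\Xi_n\tilde H_{n+1}]+O(1/n).$$
Approximate $\Xi_n$ in $L^1$ by $\Xi_s$ with $s$ fixed, and apply Proposition 3.1(3). The right-hand side tends to $\theta\,\tilde{\mathbb E}\,\Xi_\infty$. Dominated convergence completes the proof. ∎

### 3.4. Proof of Theorem 2.1(2)

Let $q=1$ and $a\le1$. Allow the weight $\infty$, with $1/\infty=0$. The $m$-chain is then a Feller chain on a compact space, so every limit point of its time-averaged laws is invariant.

Apply invariance to $\sum_i\min(x_i,M)$, and let $M\to\infty$ along $a+\mathbb N$. If $j$ denotes the number of finite weights, bounded convergence gives
$$\mathbb E[\,j+a-(j+1)H\,]=0.$$
The integrand is at least $(j+1)(a-H)$, which is nonnegative, and positive when $j\ge1$. Hence $j=0$ and $H=a$ a.s. The probability $H_t/a$ that a newcomer is deactivated at once therefore tends to $1$ on average. ∎

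## 4. Existence of limiting distributions

A rewired edge is a *hit* if it ends at an active vertex, and is *free* otherwise. In the absence of hits, the active weights follow the $m$-chain. In step $t$, an active vertex of degree $d$ is hit with probability at most $d/t$.

Let $\mathcal F_t$ be the history up to step $t$. For $v>n_0$, let $v+L_v$ be the step at which $v$ is deactivated. For $v\le n_0$, let $L_v$ be the first time $t\ge n_0$ at which $v$ is inactive. While $v$ is active, its degree is at most $C(1+L_v)$.

### 4.1. Lifetimes in the graph

**Lemma 4.1 (Drift in the presence of hits).** *Let $1<\sigma<\theta$. There are $T\ge m$ and $y_*,c,\varepsilon>0$ with the following property. If a vertex is active at time $t$ with weight $y\in[y_*,\varepsilon t]$, then its weight $y'$ at time $t+T$ satisfies*
$$\mathbb E[(y')^\sigma;\ \text{active at }t+T\mid\mathcal F_t]\le y^\sigma-cy^{\sigma-1}.$$

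*Proof.* By Proposition 3.1(2), fix $T$ such that the $(m-1)$-chain has $\mathbb E_x\sum_{s\le T}H_s\ge\sigma qT+2$ for all $x$. Constants below may depend on $T$.

We have $y'-y\le mT$, and the conditional mean of $y'-y$ is at most $qT+O(\varepsilon)$. Let $\pi$ be the probability of deactivation during these $T$ steps. The expectation in the lemma is at most
$$y^\sigma(1-\pi)+y^{\sigma-1}\big(\sigma qT+O(\varepsilon+1/y)\big).$$

If the vertex is still active in step $t+s$, it is deactivated with probability $\hat H_s/y+O(y^{-2})$. Here $1/\hat H_s$ is the sum of the reciprocal weights of the other $m$ candidates. Couple these other weights to an $(m-1)$-chain, using the same direct edges.

A hit on a vertex of weight at most $M$ has probability $O(M/t)$. Hits on heavier vertices change the reciprocal weights by $O(M^{-2})$. They therefore change $\hat H_s$, and the removal probabilities among the others, by $O(M^{-2})$. Consequently
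$$y\pi\ge\sigma qT+2-O(M^{-2}+M/t+1/y).$$
Choose $M$ large, then $\varepsilon$ small and $y_*$ large, and note that $t\ge y_*/\varepsilon$. ∎

A vertex of age $\ell$ has weight at most $a+m\ell$. We can therefore iterate Lemma 4.1 as in the proof of Proposition 3.1. For each $1<\sigma<\theta$ and some $\varepsilon>0$, this gives
$$\mathbb P(L_v>\ell\mid\mathcal F_v)\le C\ell^{-\sigma}\qquad(v>n_0,\ 1\le\ell\le\varepsilon v).\tag{4.1}$$
By Borel–Cantelli, $L_v=o(v)$ a.s. Moreover, every $L_v$ is a.s. finite, since each active vertex is deactivated in step $t$ with probability at least $c/t$.

### 4.2. Laws of large numbers

Suppose that $X_v$ is $\mathcal F_{v+\ell}$-measurable and $|X_v|\le b$. The variables $X_v-\mathbb E[X_v\mid\mathcal F_v]$ are orthogonal when their indices differ by at least $\ell$. So, for every interval $I$,
$$\Big\|\sum_{v\in I}\big(X_v-\mathbb E[X_v\mid\mathcal F_v]\big)\Big\|_2\le b\sqrt{2\ell|I|}.\tag{4.2}$$
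Call a time *$M$-calm* if all active weights are at most $M$. The *record* of a step consists of the active weights, the types of the new edges, and the age rank of the vertex removed. In the chain, we regard every non-direct edge as free.

**Lemma 4.2 (Averages).** *The following hold a.s.*

1. *For $1<s\le2$ with $s<\theta$, $\limsup_n n^{-1}\sum_{v\le n}L_v^s$ is at most a deterministic constant.*
2. *The upper density of times that are not $M$-calm is at most a deterministic quantity tending to $0$ as $M\to\infty$.*
3. *If $F_t$ is a fixed bounded function of the records of steps $t+1,\dots,t+\ell$, then $n^{-1}\sum_{t\le n}F_t$ converges to its mean in the stationary $m$-chain.*

*Proof.* For part 1, fix $\sigma\in(s,\theta)$. Let $N$ be a power of two, $I=(N,2N]$ and $\ell=\lceil N^{1/10}\rceil$. By (4.1), the variables $X_v=(L_v\wedge\ell)^s$ have bounded conditional means. The error in (4.2) is $O(N^{3/4})$. Also
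$$\mathbb E\sum_{v\in I}L_v^s\,\mathbf 1\{\ell<L_v\le\varepsilon v\}\le CN\ell^{s-\sigma}.$$
Markov's inequality and Borel–Cantelli give part 1.

A vertex whose weight exceeds $M$ while active has $L_v\ge cM$, for large $M$. It is active at no more than $L_v$ times. So part 1 bounds the density in part 2 by $CM^{1-s}$.

For part 3, apply (4.2) to $X_v=F_{v+j}$ with $j$ fixed. Borel–Cantelli along the squares shows that the averages of $X_v$ and of $\mathbb E[X_v\mid\mathcal F_v]$ differ by $o(1)$ a.s. After an $M$-calm time $v$, a hit in the next $j+\ell$ steps has probability $O(1/v)$. There are finitely many $M$-calm states, so Proposition 3.1(3) applies to them uniformly. Let $j\to\infty$ and then $M\to\infty$. ∎

### 4.3. Proof of Theorems 2.1(1) and 2.3

Put $J=m+K$ and $\nu_k=\mathbb P(J=k)$. By Lemma 4.2(3), the number of vertices deactivated with degree $k$ by time $n$ is $(\nu_k+o(1))n$ a.s. If $\mu=0$, degrees never change after deactivation, and Proposition 3.2 proves Theorem 2.1(1).

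Let $\mu>0$, and let $N_k(t)$ count the inactive vertices of degree $k$ at time $t$. The rewired edges in step $t+1$ change $N_k$ by a bounded amount with conditional mean
$$\frac{(k-1)N_{k-1}(t)-kN_k(t)}{\beta t}+O(1/t).$$
The strong law for bounded martingale differences gives, a.s.,
$$N_k(n)=\nu_kn+\sum_{t<n}\frac{(k-1)N_{k-1}(t)-kN_k(t)}{\beta t}+o(n).$$

Assume inductively that $N_{k-1}(n)/n\to p_{k-1}$, starting from $N_{m-1}=0$. Put $b=\nu_k+(k-1)p_{k-1}/\beta$. Then $S_n=\sum_{t<n}N_k(t)/t$ satisfies
$$S_{n+1}=\Big(1-\frac k{\beta n}\Big)S_n+b+o(1).$$
Hence $S_n/n$ and $N_k(n)/n$ both converge to
$$p_k=\frac{\beta\nu_k+(k-1)p_{k-1}}{\beta+k}.$$
The solution of this recursion is (2.1).

The prefactor in (2.1) is asymptotic to $\beta k^{-\beta-1}$. By Proposition 3.2 and summation by parts, the expectation in (2.1) converges if $\beta<\theta$. It is asymptotic to $c_0\theta\log k$ if $\beta=\theta$, and to $c_0\theta k^{\beta-\theta}/(\beta-\theta)$ if $\beta>\theta$. ∎

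## 5. Typical distances

### 5.1. The case without rewiring

By Lemma 4.2(3), the times $t$ at which the active set is $\{t-m+1,\dots,t\}$ have positive limiting density. For such $t$, every path from a vertex $u\le t$ to a vertex $v>t$ visits this set. A vertex belongs to at most $m$ of these sets. Hence
$$\operatorname{dist}(u,v)\ge c|u-v|-o(n)$$
a.s., uniformly in $u,v\le n$. Since $G_n$ is connected, Theorem 2.4(1) follows. From now on, $\mu>0$.

### 5.2. Conditioning on the active history

Let $\mathcal A$ be generated by the types of all edges, the endpoints of the non-free edges, and all deactivations. We call the graph of non-free edges, including the initial edges, the *backbone*.

A rewired edge can be generated by picking a uniform half-edge of the current graph. The total degree is deterministic, so the endpoints of free edges have no effect on the evolution recorded by $\mathcal A$. Thus, given $\mathcal A$, the free edges make *independent* choices. A free edge sent by $t$ picks uniformly among the $D_t$ half-edges attached to inactive vertices of $G_{t-1}$. This set of half-edges is determined by $\mathcal A$.

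We have $ct\le D_t\le2mt$, and $D_t\sim2mt$ a.s. because $L_v=o(v)$. Below, $\Lambda$ denotes an a.s. finite $\mathcal A$-measurable constant, which may change from line to line.

Fix $\gamma\in(\mu/2,1/2)$, and write $t(e)$ for the sender of $e$. The number of rewired edges up to time $t$ is $(\mu m+o(1))t$ a.s. Splitting $(s,t]$ into intervals with endpoint ratio close to one gives
$$\prod_{e\text{ free}:\ s<t(e)\le t}\big(1+1/D_{t(e)}\big)\le\Lambda(t/s)^\gamma\qquad(1\le s\le t).\tag{5.1}$$

### 5.3. Lower bounds

**The doubly logarithmic bound.** We use a standard neighborhood-growth argument; see [9] for related bounds. Suppose that step $t$ has $f$ free edges. For an inactive vertex of degree $d$, this step multiplies the conditional mean of $d(d+1)$ by at most $(1+1/D_t)^{2f}$.

Fix $1<s<\theta\wedge2$. By (5.1), Jensen's inequality and Lemma 4.2(1),
$$\mathbb E\Big[\sum_{v\le n}\deg_n(v)^s\Bigm|\mathcal A\Big]\le\Lambda\sum_{v\le n}(1+L_v)^s(n/v)^{s\gamma}\le\Lambda n.$$
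With probability arbitrarily close to one, the sum of the $\deg_n(v)^s$ is therefore at most $Cn$. On this event, Hölder's inequality shows that the neighborhood of any set of density $\rho$ has density at most $C\rho^\delta$, where $\delta=1-1/s$. Its $j$-neighborhood then has density at most $C'\rho^{\delta^j}$.

Take $\Delta=e^{\sqrt{\log n}}$ and $j=\lfloor\log\log n/(4|\log\delta|)\rfloor$. The vertices of degree above $\Delta$ have density at most $2m/\Delta$, so their $j$-neighborhood has density $o(1)$. Every other vertex has at most $(\Delta+1)^j=o(n)$ vertices within distance $j$. This proves the lower bound in Theorem 2.4(2).

**The logarithmic bound.** Let $\theta>2$. We count paths as in [2, 7], with an additional estimate for the backbone.

If a free edge picks the head of a free edge $e'$, call $e'$ its *parent*. Otherwise its parent is the vertex that sent the edge containing the chosen half-edge.

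Form an auxiliary graph whose nodes are the vertices and the free edges of $G_n$. Backbone edges, and the links from free edges to their senders, have length $1$. The links from free edges to their parents have length $0$. Following parents from $e$ leads to a vertex within backbone distance $1$ of the endpoint of $e$. So auxiliary distances are at most twice the distances in $G_n$.

Consider a free edge sent at time $t$ and a node created at time $s<t$. By independence and (5.1), the total probability of all parent chains from the former to the latter is at most $\Lambda s^{-\gamma}t^{\gamma-1}$.

An *excursion* is a self-avoiding path between two vertices whose interior is nonempty and consists of free edges. Each free edge has only one parent, so an excursion has one of two forms:

- a sender link followed by a parent chain, or the reverse of such a path;
- two sender links joined by two parent chains, one possibly trivial, that meet at a free edge.

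Every excursion has length at least $1$. Since $2\gamma<1$, summing over the meeting time bounds the total probability of all excursions between $s$ and $t$ by $\Lambda\kappa(s,t)$, where
$$\kappa(s,t)=(s\wedge t)^{-\gamma}(s\vee t)^{\gamma-1}.$$

A backbone edge with head $u$ joins labels that differ by at most $L_u$. Since $L_u=o(u)$, the ratio of these labels is at most an a.s. finite $\Lambda_1\ge1$. Put $z=1/(2\Lambda_1)$ and $B(s,t)=z^{d_b(s,t)}$, where $d_b$ is backbone distance.

A self-avoiding path alternates between backbone segments and excursions. Distinct excursions use distinct free edges, so their probabilities multiply. Hence
$$\mathbb P(\operatorname{dist}(u,v)\le\ell\mid\mathcal A)\le z^{-2\ell}\sum_{k\le2\ell}\Lambda^k\,[B(\kappa B)^k](u,v).\tag{5.2}$$

Suppose $d_b(s,t)=j\ge1$. Among the heads of the edges on a backbone geodesic, let $w$ have the largest lifetime. Then $s$ and $t$ lie within $jL_w$ of $w$. Also $w\le\Lambda_1^js$ and $t\ge\Lambda_1^{-j}w$. With $f(t)=t^{-1/2}$, Lemma 4.2(1) with exponent $2$ gives, for all $N$,
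$$\sum_{s\le N}(Bf)(s)\le2\sqrt N+\sum_{j\ge1}z^j\Lambda_1^{j/2}\sum_{w\le\Lambda_1^jN}\frac{(3jL_w)^2}{\sqrt w}\le\Lambda\sqrt N.$$
Summing over dyadic intervals and using $\gamma<1/2$, we get $\kappa Bf\le\Lambda f$ pointwise. Since $1\le\sqrt n\,f(v)$ for $v\le n$,
$$\sum_{u,v\le n}[B(\kappa B)^k](u,v)\le\Lambda^{k+1}n.$$
Averaging (5.2) now gives $\mathbb P(d_n\le\ell\mid\mathcal A)\le\Lambda^{\ell+1}/n$. This proves the lower bound in Theorem 2.4(3). ∎

### 5.4. The logarithmic upper bound

Starting at $v$, repeatedly follow the first outgoing edge until reaching an initial vertex or a vertex that sends a free edge. Let $R_v$ be the number of steps taken. It is $\mathcal A$-measurable.

**Lemma 5.1 (Reaching a free edge).**

1. *A.s., the upper density of $\{v:R_v>M\}$ tends to $0$ as $M\to\infty$.*
2. *If $\theta>2$, there are events $\mathcal E\in\mathcal A$ of probability arbitrarily close to one such that $\mathbb E[\sum_{v\le n}R_v;\,\mathcal E]\le C_{\mathcal E}\,n$ for all $n$.*

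*Proof.* Call $t$ a *renewal* if every vertex active at time $t$ sent a free edge. A backbone edge that crosses time $t$ ends at a vertex active at that time. So $R_v\le v-t$ for every renewal $t<v$.

A renewal occurs when $m$ consecutive newcomers send free edges and replace all earlier active vertices. This pattern has positive stationary probability. By ergodicity, the stationary probability that it is absent from $M$ consecutive steps tends to zero. Lemma 4.2(3) gives part 1.

For part 2, choose $1<s$ and $s+1<\sigma<\theta$. Let $V_t$ be the sum of the $s$-th powers of the active weights. Let $\zeta$ be the first time $t\ge n_1$ at which some active vertex $v$ has $t-v>\varepsilon v$. Here $\varepsilon$ is small enough for Lemma 4.1 with exponent $s$, and for (4.1) with exponent $\sigma$.

The event $\mathcal E=\{\zeta=\infty\}$ has probability tending to one as $n_1\to\infty$. By (4.1), for $t\ge n_1$,
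$$\mathbb E[V_t;\,\zeta>t]\le C\sum_{j\ge0}(1+j)^{s-\sigma}\le C.$$

Consider blocks of $T$ steps starting before $\zeta$. By Lemma 4.1, the drift of $V$ over a block is at most $-1$ if $V$ exceeds a suitable constant. Otherwise the drift is bounded, and the block contains a renewal with probability at least $c$.

Let $w_t$ be the waiting time from $t$ to the next renewal. The expected number of blocks of the second kind before that renewal is at most $1/c$. Optional stopping therefore gives
$$\mathbb E[w_t\wedge(\zeta-t)\mid\mathcal F_t]\le CV_t\qquad\text{on }\{\zeta>t\},\ t\ge n_1.$$
Thus $\mathbb E[w_t;\mathcal E]$ is bounded in $t$. Reversing the order of summation within each gap between renewals shows that $\sum_{v\le n}R_v\le\sum_{0\le t<n}w_t$. ∎

We now define the *descent* from a vertex $v$. Walk $R_v$ steps to a vertex $t$, and stop if $t$ is initial. Otherwise, reveal the half-edge picked by the first free edge of $t$. It belongs to an edge sent by some $v'<t$, and $\operatorname{dist}(t,v')\le2$. Jump to $v'$ and repeat.

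Each jump uses a new free edge. Given $\mathcal A$ and the previous jumps,
$$\mathbb P(v'=w)\le C/t\ \text{ for all }w,\qquad \mathbb P(v'\le t/2)\ge c\ \text{ for large }t.\tag{5.3}$$
The expected number of jumps made from any dyadic interval is therefore bounded. So the expected number of landings at $w$ is at most $C/w$. For a uniform vertex $U$,
$$\mathbb E[\operatorname{dist}(U,1)\mid\mathcal A]\le C\sum_{w\le n}\frac{R_w+2}{w}.$$
If $\theta>2$, Lemma 5.1(2) and summation by parts bound the expectation on $\mathcal E$ by $O(\log n)$. This completes the proof of Theorem 2.4(3). ∎

### 5.5. The doubly logarithmic upper bound

Let $\theta<2$. We move through hubs of increasing degree, as in [13, 7].

A *connector* of $u$ is a vertex that sends a direct edge to $u$ and also sends a free edge. Put $\ell(y)=\lceil2y/(q\mu)\rceil$. Call $u$ a *$y$-hub* if it has at least $y$ connectors and $L_u\le2\ell(y)$. Below, $N$ and $y$ are powers of two.

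**Lemma 5.2 (Number of hubs).** *There are constants $c,y_1>0$ such that a.s., for all large $N$ and all $y_1\le y\le N^{1/10}$, the interval $(N,2N]$ contains at least $cNy^{-\theta}$ $y$-hubs.*

*Proof.* By Lemma 4.2(2), fix $M$ such that eventually at least half of the times in $[N,2N)$ are $M$-calm. Write $\ell=\ell(y)$.

Start the $m$-chain from an $M$-calm state. By Proposition 3.2, the next newcomer has lifetime in $(\ell,2\ell]$ with probability at least $cy^{-\theta}$, for large $y$. Each step in which it is active provides a connector with probability at least $q\mu$, since $m\ge2$. So the probability that it survives $\ell$ steps with fewer than $y$ connectors is exponentially small in $y$.

In the graph, a hit during these $2\ell+1$ steps has probability $O(\ell^2/N)=o(y^{-\theta})$. Thus the indicator $X_v$ that $v+1$ is a $y$-hub has conditional mean at least $cy^{-\theta}$ at every calm time $v\in[N,2N)$.

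The error in (4.2) is $O(N^{0.55})$, whereas $Ny^{-\theta}\ge N^{0.8}$. Chebyshev's inequality and Borel–Cantelli finish the proof. ∎

*Proof of the upper bound in Theorem 2.4(2).* Condition on $\mathcal A$, and fix a large $y_0$.

**Reaching a first hub.** Run the descent from a uniform vertex. Consider a jump from a large $t$, and choose $N$ with $t/8<N\le t/4$. By Lemma 5.2, the free edge used has probability at least $c(y_0)>0$ of picking the head of a direct edge into a $y_0$-hub in $(N,2N]$. We stop the descent when this happens.

By (5.3) and Lemma 5.1(1), any fixed number of jumps involves tight values of $R_v$ and labels of order $n$. Hence we reach a $y_0$-hub, with label of order $n$, in a tight number of steps. Its connectors lie in $(N,3N]$, so their choices have not been revealed.

**Moving between hubs.** Put $\varepsilon=(2-\theta)/3$. Suppose that we are at a $y$-hub in $(N,2N]$, with $y\le N^{1/10}$. Define $N'$ and then $y'$ by rounding
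$$N/y^\varepsilon\qquad\text{and}\qquad\min\{y^{1+\varepsilon},\,(N')^{1/10}\}$$
down to powers of two.

The $y'$-hubs in $(N',2N']$ are inactive by time $3N'<N$. They carry at least $cN'(y')^{1-\theta}$ heads of direct edges. The probability that none of our $y$ connectors picks one of these is at most
$$\exp\big(-c\,y\,(y')^{1-\theta}N'/N\big)\le\exp(-cy^\varepsilon).$$
Otherwise we reach such a hub in two steps. Successive moves use connectors from disjoint intervals $(N,3N]$, so they use independent choices.

**Counting the moves.** Stop once $N\le\log\log n$. At first, $\log y$ grows geometrically, until the second term in the minimum applies. From then on $y$ is of order $N^{1/10}$, and $\log N$ decreases geometrically. There are thus $O(\log\log n)$ moves.

For large $n$, all the values of $N$ are large enough for Lemma 5.2, all the values of $y$ are at least $y_0$, and each value of $y$ occurs at most twice. The total failure probability is at most $2\sum_{y\ge y_0}e^{-cy^\varepsilon}$, which tends to zero as $y_0\to\infty$.

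The final hub has label at most $2\log\log n$. Every non-initial vertex has an edge to an older vertex, so this hub is within distance $2\log\log n$ of vertex $1$. Applying the argument to each of the two uniform vertices completes the proof. ∎

## References

1. A.-L. Barabási and R. Albert. Emergence of scaling in random networks. *Science* 286 (1999), 509–512.
2. B. Bollobás and O. Riordan. The diameter of a scale-free random graph. *Combinatorica* 24 (2004), 5–34.
3. B. Bollobás, O. Riordan, J. Spencer and G. Tusnády. The degree sequence of a scale-free random graph process. *Random Structures Algorithms* 18 (2001), 279–290.
4. P. Crucitti, V. Latora, M. Marchiori and A. Rapisarda. Efficiency of scale-free networks: error and attack tolerance. *Physica A* 320 (2003), 622–642.
5. M. Deijfen, H. van den Esker, R. van der Hofstad and G. Hooghiemstra. A preferential attachment model with random initial degrees. *Ark. Mat.* 47 (2009), 41–72.
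6. S. Dereich, C. Mönch and P. Mörters. Typical distances in ultrasmall random networks. *Adv. in Appl. Probab.* 44 (2012), 583–601.
7. S. Dommers, R. van der Hofstad and G. Hooghiemstra. Diameters in preferential attachment models. *J. Stat. Phys.* 139 (2010), 72–107.
8. V. M. Eguíluz and K. Klemm. Epidemic threshold in structured scale-free networks. *Phys. Rev. Lett.* 89 (2002), 108701.
9. R. van der Hofstad. *Random Graphs and Complex Networks*, Vol. 2. Cambridge University Press, 2024.
10. K. Klemm and V. M. Eguíluz. Highly clustered scale-free networks. *Phys. Rev. E* 65 (2002), 036123.
11. K. Klemm and V. M. Eguíluz. Growing scale-free networks with small-world behavior. *Phys. Rev. E* 65 (2002), 057102.
12. S. Meyn and R. L. Tweedie. *Markov Chains and Stochastic Stability*, 2nd ed. Cambridge University Press, 2009.
13. H. Reittu and I. Norros. On the power-law random graph model of massive data networks. *Performance Evaluation* 55 (2004), 3–23.
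14. A. Rudas, B. Tóth and B. Valkó. Random trees and general branching processes. *Random Structures Algorithms* 31 (2007), 186–202.
15. L. Tian, C.-P. Zhu, D.-N. Shi, Z.-M. Gu and T. Zhou. Universal scaling behavior of clustering coefficient induced by deactivation mechanism. arXiv:cond-mat/0609264 (2006).
16. A. Vázquez, M. Boguñá, Y. Moreno, R. Pastor-Satorras and A. Vespignani. Topology and correlations in structured scale-free networks. *Phys. Rev. E* 67 (2003), 046111.
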